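\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ne}{{\mathcal N}}
\newcommand{\uno}{{\mathbf 1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Channel capacities and $p$-summing norms]{Channel capacities and $p$-summing norms:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junge and Palazuelos proved that the product state classical capacity of a quantum channel,
assisted by entanglement of bounded dimension, is the derivative of a summing norm of the adjoint
map. We give a short proof of their theorem. One explicit factorization bounds the norm from above,
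and one explicit family of test matrices bounds it from below. The tools are H\"older's inequality,
the three lines theorem and calculus; no factorization, duality or minimax theorem for summing maps
is needed. The argument also gives a rate of convergence which is uniform over all channels of a
given dimension.
\end{abstract}

\maketitle

\section{Introduction}

Shannon's coding theorem \cite{Shannon} computes the capacity of a classical channel by maximizing
a mutual information. For a \emph{quantum channel}, that is, a completely positive trace preserving
map $\Ne:S_1^n\to S_1^n$, the answer depends on the entanglement shared by the sender and the
receiver. Holevo \cite{Hol} and Schumacher and Westmoreland \cite{SW} found the product state
capacity without shared entanglement. Bennett, Shor, Smolin and Thapliyal \cite{BSST} treated
unlimited entanglement, and Shor \cite{Shor} studied the intermediate range.

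In \cite{JP}, Junge and Palazuelos consider entanglement of dimension $d$ per channel use, where
$1\le d\le n$. To write their formula, let $S(\rho)=-\tr(\rho\ln\rho)$, and denote by
$\omega^R\in M_d$ and $\omega^B\in M_n$ the marginals of a state $\omega$ on $\C^d\otimes\C^n$.
For a set $\Omega$ of such states put
\begin{equation}\label{chi}
\chi(\Omega)=\sup\Big\{S\Big(\sum_{j=1}^N\lambda_j\omega_j^B\Big)
+\sum_{j=1}^N\lambda_j\big[S(\omega_j^R)-S(\omega_j)\big]\Big\},
\end{equation}
the supremum being over all finite \emph{ensembles}: $\omega_j\in\Omega$, $\lambda_j>0$,
$\sum_j\lambda_j=1$. Their \emph{$d$-restricted product state capacity} is
$C^d_{prod}(\Ne)=\chi(\Omega_\Ne)$, where
\begin{equation}\label{outputs}
\Omega_\Ne=\big\{(\id_d\otimes(\Ne\circ\phi))(\eta):\ \phi:S_1^d\to S_1^n\text{ a channel},\
\eta\text{ a pure state on }\C^d\otimes\C^d\big\}.
\end{equation}
The cases $d=1$ and $d=n$ are the Holevo capacity and the entanglement-assisted capacity.

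The main theorem of \cite{JP} recovers this quantity from the $\ell_q(S_q^d)$-summing norm
$\pi_{q,d}$, which comes from Pisier's theory of completely $p$-summing maps \cite{Pisier} and is
recalled in Section~\ref{sec2}. Throughout, $\frac1p+\frac1q=1$, and $\Ne^*$ is the adjoint for the
trace pairing.\footnote{With the pairing $\tr(xy^t)$, also used in \cite{JP}, $\Ne^*$ becomes the
adjoint of the complex conjugate channel, which has the same capacity. Numbered results of
\cite{JP} refer to the arXiv version.} We prove that theorem together with an error term.

\begin{theorem}\label{main}
Let $\Ne:S_1^n\to S_1^n$ be a quantum channel and let $1\le d\le n$. Then
\begin{equation}\label{derivative}
C^d_{prod}(\Ne)=\frac{d}{dp}\big[\pi_{q,d}(\Ne^*)\big]\Big|_{p=1},
\end{equation}
the derivative being taken from the right. More precisely, for $1<p\le2$,
\begin{equation}\label{rate}
C^d_{prod}(\Ne)\le q\ln\pi_{q,d}(\Ne^*)\le C^d_{prod}(\Ne)+4n\sqrt{p-1}.
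\end{equation}
\end{theorem}

The proof in \cite{JP} starts from the extremizers of the norm. It establishes positive versions of
Pisier's factorization theorem and of trace duality, passes to an infinite direct sum of matrix
algebras, and then follows optimal tensors and optimal factorizations as $p\to1$. The closest later
work that we know is that of Wilde, Winter and Yang \cite{WWY} and of Gupta and Wilde \cite{GW}.
They express sandwiched R\'enyi versions of the capacities for $d=1$ and $d=n$ through weighted
$1\to p$ norms, and they let $p\to1$. Both papers use Sion's minimax theorem, and \cite{GW} also
uses Lieb's concavity theorem and the formula of \cite{DJKR} for completely bounded norms. To get
from their results to summing norms one still needs the factorization theorem and a reduction to
positive elements.

Here we start from the entropy problem and never look for an extremizer of the norm. If $\sigma$ is
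a slightly regularized optimal average output, then $\Ne^*$ factors through
$x\mapsto\sigma^{1/2q}x\sigma^{1/2q}$ with almost the right constant. If $(\lambda_j,\omega_j)$ is
any ensemble, with average output $\sigma$, then the matrices
\[
(\uno\otimes\sigma^{-1/2q})(\lambda_j\omega_j)^{1/q}(\uno\otimes\sigma^{-1/2q})
\]
can be inserted in the definition of $\pi_{q,d}$, and they give the lower bound for every $q$. The
three lemmas which support these two steps are simple forms of known facts. We credit each of them
where it appears and prove it in full. From operator space theory we take only the formulas for the
norms.

Section~\ref{sec2} contains these formulas and two matrix inequalities. In Section~\ref{sec3} we
prove Theorem~\ref{main} in a form for families of channels, which also covers
\cite[Theorem 3.1]{JP}.

\section{Summing norms and two matrix inequalities}\label{sec2}

We write $\|\cdot\|_r$ for the Schatten norms. Let $1<q<\infty$ and let $F$ be an operator space.
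Pisier's space $S_q^d[F]$ has the norm
\begin{equation}\label{inf}
\|z\|_{S_q^d[F]}=\inf\big\{\|a\|_{2q}\|v\|_{M_d(F)}\|b\|_{2q}:\
z=(a\otimes\uno)v(b\otimes\uno),\ a,b\in M_d\big\}.
\end{equation}
One has $S_q^d[S_q^n]=S_q^{dn}$ isometrically, and
\begin{equation}\label{sup}
\|x\|_{M_d(S_q^n)}=\sup\big\{\|(a\otimes\uno)x(b\otimes\uno)\|_q:\ \|a\|_{2q},\|b\|_{2q}\le1\big\};
\end{equation}
see \cite[Theorem 1.5, Lemma 1.7 and Theorem 1.9]{Pisier}. For a linear map $T:M_n\to F$, the number
$\pi_{q,d}(T)$ is the norm of $\id\otimes T:\ell_q(S_q^d)\otimes_{\min}M_n\to\ell_q(S_q^d)[F]$.
Explicitly, it is the least constant $\pi$ such that
\begin{equation}\label{pi}
\sum_j\|(\id_d\otimes T)(x_j)\|_{S_q^d[F]}^q\le
\pi^q\sup_{\|a\|_{2q},\|b\|_{2q}\le1}\ \sum_j\|(\uno\otimes a)x_j(\uno\otimes b)\|_q^q
\end{equation}
for all finite families $(x_j)$ in $M_d\otimes M_n$. The introduction of \cite{JP} describes this
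norm by means of the factorization constant
\[
\gamma_{q,d}(T)=\inf\big\{\|a\|_{2q}\|b\|_{2q}\|\tilde T\|_d:\
T(x)=\tilde T(axb)\text{ for all }x\in M_n\big\},
\]
where $\|\tilde T\|_d$ is the norm of $\id_d\otimes\tilde T:M_d(S_q^n)\to M_d(F)$. Formula
\eqref{inf}, applied to $S_q^n$ and to $F$, shows that
$\|(\id_d\otimes\tilde T)(x)\|_{S_q^d[F]}\le\|\tilde T\|_d\|x\|_q$. Taking
$x=(\uno\otimes a)x_j(\uno\otimes b)$ and summing $q$-th powers gives
\begin{equation}\label{easy}
\pi_{q,d}(T)\le\gamma_{q,d}(T).
\end{equation}
We shall not use the reverse inequality, which is the content of the factorization theorem. Since we
bound $\pi_{q,d}$ from below and $\gamma_{q,d}$ from above, our proof applies to either definition.

Powers and logarithms of a positive matrix $A$ are taken on its support and are zero on its kernel.
Thus $z\mapsto A^z$ is entire and bounded on vertical strips, and $\|A^{it}\|_\infty\le1$ for real
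$t$. Recall also that the support of a bipartite state $\omega$ lies in that of
$\omega^R\otimes\omega^B$.

The first lemma is a weak form of the multivariate Araki--Lieb--Thirring inequality of Sutter, Berta
and Tomamichel \cite[Theorem 3.2]{SBT}. The proof is the usual interpolation argument, as in
\cite[Theorem 2]{Beigi}.

\begin{lemma}\label{three}
For positive matrices $A_1,\dots,A_k$ and $r>1$,
\[
\big\|A_1^{1/r}\cdots A_k^{1/r}\big\|_{2r}^{r}\le
M:=\sup_{t\in\R}\big\|A_1^{1+it}\cdots A_k^{1+it}\big\|_2 .
\]
\end{lemma}

\begin{proof}
Let $G(z)=A_1^z\cdots A_k^z$. By the polar decomposition there are a unitary $U$ and a state $\rho$
such that $f(z)=\tr\big(G(z)U\rho^{1-z/2}\big)$ satisfies $f(1/r)=\|G(1/r)\|_{2r}$. H\"older's
inequality gives $|f(it)|\le\|G(it)\|_\infty\|\rho\|_1\le1$ and
$|f(1+it)|\le M\|\rho^{1/2}\|_2=M$. By the three lines theorem, $f(1/r)\le M^{1/r}$.
\end{proof}

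The second lemma concerns the relative entropy $D(\omega\|\tau)=\tr\omega(\ln\omega-\ln\tau)$. Its
upper bound is a crude version of an estimate of Tomamichel, Colbeck and Renner
\cite[Lemma 8]{TCR}, and the probability distribution in the proof is that of Nussbaum and
Szko{\l}a \cite{NS}.

\begin{lemma}\label{taylor}
Let $\omega$ be a state whose support lies in that of $\tau\ge0$. For $0<s\le1$,
\[
e^{sD(\omega\|\tau)}\le\tr(\omega^{1+s}\tau^{-s})\le
1+sD(\omega\|\tau)+s^2\big(\tr\tau+\tr(\omega\tau^{-1})\big).
\]
\end{lemma}

\begin{proof}
Let $\alpha_j$ and $\beta_k$ be the nonzero eigenvalues of $\omega$ and $\tau$, with orthonormal
eigenvectors $e_j$ and $f_k$. Give the pair $(j,k)$ probability
$\alpha_j|\langle e_j,f_k\rangle|^2$ and put $L=\ln(\alpha_j/\beta_k)$. Then $\E L=D(\omega\|\tau)$
and $\E e^{sL}=\tr(\omega^{1+s}\tau^{-s})$, so the first inequality is Jensen's. For the second, the
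exponential series gives $e^{sL}\le1+sL+s^2(e^{-L}+e^{L})$, while $\E e^{-L}\le\tr\tau$ and
$\E e^L=\tr(\omega^2\tau^{-1})\le\tr(\omega\tau^{-1})$.
\end{proof}

\section{Main theorem: two-sided bounds for the summing norm}\label{sec3}

It costs nothing to treat a family of quantum channels $(\Ne_i:S_1^m\to S_1^n)_{i\in I}$. We put
\[
F=\ell_\infty(I,M_m),\qquad T:M_n\to F,\qquad T(x)=(\Ne_i^*(x))_{i\in I}.
\]
Fix $d\ge1$. An \emph{output} is a state $(\id_d\otimes\Ne_i)(\rho)$, where $i\in I$ and $\rho$ is a
state on $\C^d\otimes\C^m$.

\begin{theorem}\label{family}
Let $\Omega$ be a set of outputs which contains all the outputs of pure states. For $1<p\le2$,
\[
\chi(\Omega)\le q\ln\pi_{q,d}(T)\le q\ln\gamma_{q,d}(T)\le\chi(\Omega)+(2n+m+1)\sqrt{p-1}.
\]
\end{theorem}

Let us first deduce Theorem~\ref{main}. Take the single channel $\Ne$, so that $m=n$ and $T=\Ne^*$.
By the Schmidt decomposition, every unit vector of $\C^d\otimes\C^n$ has the form
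$(\uno\otimes V)\zeta$ with $V:\C^d\to\C^n$ an isometry and $\zeta\in\C^d\otimes\C^d$ a unit vector.
Choosing $\phi(\rho)=V\rho V^*$ in \eqref{outputs}, we see that $\Omega_\Ne$ contains all the outputs
of pure states. Hence Theorem~\ref{family} gives \eqref{rate}, and therefore
\[
\pi_{q,d}(\Ne^*)=\exp\Big(\frac{p-1}{p}\big(C^d_{prod}(\Ne)+o(1)\big)\Big)
\qquad\text{as }p\to1^+.
\]
At $p=1$ the norm is $\|\id_d\otimes\Ne^*\|=1$, because $\Ne^*$ is unital and completely positive.
This proves \eqref{derivative}.

We turn to Theorem~\ref{family}, whose middle inequality is \eqref{easy}. Write $\chi=\chi(\Omega)$
and $h(\omega)=S(\omega^R)-S(\omega)$. If the support of $\sigma\ge0$ contains that of $\omega^B$,
then
\begin{equation}\label{D}
D(\omega\|\omega^R\otimes\sigma)=h(\omega)-\tr(\omega^B\ln\sigma).
\end{equation}
The upper bound uses a regularized form of the maximal distance property of optimal ensembles. That
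property is due to Ohya, Petz and Watanabe \cite{OPW} and to Schumacher and Westmoreland \cite{SW2}
for $d=1$; see \cite{LX} for a version with unlimited entanglement.

\begin{lemma}\label{center}
For every $\epsilon>0$ there is $\sigma\in M_n$ with $\sigma\ge\epsilon\uno$ and
$\tr\sigma=1+n\epsilon$ such that $D(\omega\|\omega^R\otimes\sigma)\le\chi$ for all
$\omega\in\Omega$.
\end{lemma}

\begin{proof}
The closed convex hull of $\{(\omega^B,h(\omega)):\omega\in\Omega\}$ is compact, and by \eqref{chi}
its points $(\mu,t)$ satisfy $S(\mu)+t\le\chi$. Choose such a point maximizing
$S(\mu+\epsilon\uno)+t$, and put $\sigma=\mu+\epsilon\uno$. The derivative of this function at
$(\mu,t)$ along the segment towards $(\omega^B,h(\omega))$ cannot be positive, so
\[
-\tr\big((\omega^B-\mu)\ln\sigma\big)+h(\omega)-t\le0 .
\]
By \eqref{D}, $D(\omega\|\omega^R\otimes\sigma)\le t-\tr(\mu\ln(\mu+\epsilon\uno))\le t+S(\mu)\le\chi$.
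\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{family}]
Put $s=p-1=p/q$, $\epsilon=\sqrt s\le1$ and $K=\chi+(n+m+1)\epsilon$, and take $\sigma$ from
Lemma~\ref{center}.

Let $\omega$ be the output of a pure state and let $\tau=\omega^R\otimes\sigma$. Since $\omega^R$ is
a marginal of a pure state on $\C^d\otimes\C^m$, we have
$\tr(\omega\tau^{-1})\le\epsilon^{-1}\operatorname{rank}\omega^R\le m/\epsilon$. Apply
Lemma~\ref{three} with $r=p$, $A_1=\tau^{-s/2}$ and $A_2=\omega^{p/2}$, for which
$M=\|A_1A_2\|_2$, and then Lemma~\ref{taylor}. This gives
\[
\|\tau^{-1/2q}\omega^{1/2}\|_{2p}^{2p}\le\tr(\omega^{1+s}\tau^{-s})
\le1+s\chi+s^2\Big(1+n\epsilon+\frac m\epsilon\Big)\le e^{sK},
\]
that is,
\begin{equation}\label{weight}
\|\tau^{-1/2q}\omega^{1/2}\|_{2p}\le e^{K/2q}.
\end{equation}

Now fix $x\in M_d\otimes M_n$, $i\in I$ and unit vectors $\xi_1,\xi_2\in\C^d\otimes\C^m$. Write
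$\Ne_i(\rho)=\sum_lV_l\rho V_l^*$, and for $\nu=1,2$ let $u_\nu$ be the matrix whose columns are the
vectors $(\uno\otimes V_l)\xi_\nu$. Then $\omega_\nu=u_\nu u_\nu^*$ is the output of the pure state
$\xi_\nu\xi_\nu^*$. With $\tau_\nu=\omega_\nu^R\otimes\sigma$ we have
$u_\nu=\tau_\nu^{1/2q}\tau_\nu^{-1/2q}u_\nu$ and
$\|\tau_\nu^{-1/2q}u_\nu\|_{2p}=\|\tau_\nu^{-1/2q}\omega_\nu^{1/2}\|_{2p}$. Put $c=\sigma^{1/2q}$. By
H\"older's inequality, followed by \eqref{weight} and \eqref{sup},
\begin{align*}
|\langle\xi_1,(\id_d\otimes\Ne_i^*)(x)\xi_2\rangle|=|\tr(u_1^*xu_2)|
&\le\|\tau_1^{-1/2q}u_1\|_{2p}\,\|\tau_1^{1/2q}x\tau_2^{1/2q}\|_q\,\|\tau_2^{-1/2q}u_2\|_{2p}\\
&\le e^{K/q}\,\|(\uno\otimes c)x(\uno\otimes c)\|_{M_d(S_q^n)} .
\end{align*}
The supremum of the left side over $i,\xi_1,\xi_2$ is $\|(\id_d\otimes T)(x)\|_{M_d(F)}$. Hence the
map $\tilde T(y)=T(c^{-1}yc^{-1})$ satisfies $\|\tilde T\|_d\le e^{K/q}$. As
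$\|c\|_{2q}^{2q}=1+n\epsilon$, we conclude that
\[
q\ln\gamma_{q,d}(T)\le\ln(1+n\epsilon)+K\le\chi+(2n+m+1)\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{family}]
Let $(\lambda_j,\omega_j)_{j=1}^N$ be an ensemble in $\Omega$, say
$\omega_j=(\id_d\otimes\Ne_{i_j})(\rho_j)$. Put $\sigma=\sum_j\lambda_j\omega_j^B$ and
$\tau_j=\omega_j^R\otimes\sigma$, so that the support of $\tau_j$ contains that of $\omega_j$. We
test \eqref{pi} on
\[
x_j=\lambda_j^{1/q}y_jy_j^*,\qquad y_j=(\uno\otimes\sigma^{-1/2q})\,\omega_j^{1/2q}.
\]

We first show that the supremum in \eqref{pi} is at most one. Consider the block diagonal state
$\omega=\bigoplus_j\lambda_j\omega_j$ on $\C^{Nd}\otimes\C^n$, which has $\omega^B=\sigma$. Let
$y=(\uno\otimes\sigma^{-1/2q})\omega^{1/2q}$, so that $yy^*=\bigoplus_jx_j$. Given $a\in M_n$, apply
Lemma~\ref{three} with $r=q$ to
\[
A_1=\uno\otimes|a|^q,\qquad A_2=\uno\otimes\sigma^{-1/2},\qquad A_3=\omega^{1/2}.
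\]
Writing $w=|a|^{q(1+it)}\sigma^{-(1+it)/2}$, we have
\[
\|A_1^{1+it}A_2^{1+it}A_3^{1+it}\|_2^2=\tr\big((\uno\otimes w)\omega(\uno\otimes w^*)\big)
=\tr(w\sigma w^*)\le\tr|a|^{2q}.
\]
Thus $\|(\uno\otimes a)y\|_{2q}=\|(\uno\otimes|a|)y\|_{2q}\le\|a\|_{2q}$. (An interpolation of the
same kind underlies Beigi's proof of the data processing inequality \cite{Beigi}.) By H\"older's
inequality,
\begin{equation}\label{test}
\Big(\sum_j\|(\uno\otimes a)x_j(\uno\otimes b)\|_q^q\Big)^{1/q}
=\|(\uno\otimes a)yy^*(\uno\otimes b)\|_q\le\|a\|_{2q}\|b\|_{2q}.
\end{equation}

Next we bound the left side of \eqref{pi} term by term. Fix $j$, let
$z=(\id_d\otimes T)(y_jy_j^*)$, and put
\[
g=(\omega_j^R)^{-1/2q}\otimes\uno,\qquad\tilde\rho=g\rho_jg .
\]
Since $\rho_j^R=\omega_j^R$, the marginal $\tilde\rho^R=(\omega_j^R)^{1/p}$ has $p$-norm one. If
$z=(a\otimes\uno)v(b\otimes\uno)$, the Cauchy--Schwarz and H\"older inequalities give, for the
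coordinate $z(i_j)\in M_d\otimes M_m$,
\[
|\tr(\tilde\rho\,z(i_j))|\le
\big(\tr\tilde\rho^Raa^*\big)^{1/2}\|v\|_{M_d(F)}\big(\tr\tilde\rho^Rb^*b\big)^{1/2}
\le\|a\|_{2q}\|v\|_{M_d(F)}\|b\|_{2q}.
\]
Therefore, by \eqref{inf},
\begin{align*}
\|z\|_{S_q^d[F]}\ge\tr(\tilde\rho\,z(i_j))=\tr(g\omega_jg\,y_jy_j^*)
&=\big\|\omega_j^{1/2}\tau_j^{-1/2q}\omega_j^{1/2q}\big\|_2^2\\
&\ge\big(\tr\omega_j^{1+1/2q}\tau_j^{-1/2q}\big)^2\ge e^{D(\omega_j\|\tau_j)/q}.
\end{align*}
The last line uses the Cauchy--Schwarz inequality against $\omega_j^{1/2}$, and then
Lemma~\ref{taylor} with $s=1/2q$. Inserting this bound and \eqref{test} in \eqref{pi}, and using the
convexity of the exponential and \eqref{D}, we obtain
\[
q\ln\pi_{q,d}(T)\ge\ln\sum_j\lambda_je^{D(\omega_j\|\tau_j)}
\ge\sum_j\lambda_jD(\omega_j\|\tau_j)=S(\sigma)+\sum_j\lambda_jh(\omega_j).
\]
The supremum of the right side over all ensembles is $\chi$.
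\end{proof}

\begin{remark}[Completely summing norms]
The completely $q$-summing norm is $\pi_q^o(T)=\sup_d\pi_{q,d}(T)$, and $\pi_{q,d}(T)$ is
nondecreasing in $d$. Let $\Omega_d$ be the set of outputs of pure states on $\C^d\otimes\C^m$. For
$d\ge m$, each such pure state comes from one on $\C^m\otimes\C^m$ by an isometry of the first
factor. This changes neither $\omega^B$ nor $h(\omega)$, so $\chi(\Omega_d)=\chi(\Omega_m)$. The
error term in Theorem~\ref{family} does not depend on $d$, and hence
\[
\lim_{q\to\infty}q\ln\pi_q^o(T)=\chi(\Omega_m).
\]
This is \cite[Theorem 3.1]{JP}, the statement for families from which Junge and Palazuelos derive
\eqref{derivative}.
\end{remark}

\begin{remark}[Pure and mixed inputs]
Letting $p\to1$ in Theorem~\ref{family} shows that $\chi(\Omega)$ is the same for all the sets
$\Omega$ allowed there. So $C^d_{prod}(\Ne)$ can be computed without the encodings $\phi$, using
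either all states or only the pure states on $\C^d\otimes\C^n$ as inputs. The version with all
states is proved by a separate argument in the appendix of \cite{JP}.
\end{remark}

\end{document}
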